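\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the stability of the spherical cap packings determined by simplicial regular polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

MSC2020 Subject class: 52C17

\begin{abstract}
B\"or\"oczky, B\"or\"oczky, Glazyrin and Kov\'acs showed that the packing of equal spherical caps given by a simplicial regular polytope is stable, with an error term of linear order. We give a short proof that treats all these polytopes by one method and improves the constants.
\end{abstract}

\section{Introduction}

Regular polytopes with simplicial facets supply the classical examples of optimal packings of equal balls on the sphere (see T.~Ericson, V.~Zinoviev \cite{ErZ01} for background). Throughout the paper, $P$ is such a polytope inscribed in $S^{d-1}$, $d\geq 3$. It has $N=f_0(P)$ vertices, the endpoints of an edge are at spherical distance $2\varphi_P$, and $s=\cos 2\varphi_P$ is their scalar product. With $\tau=\frac{1+\sqrt5}2$, the possibilities are listed below (see H.S.M.~Coxeter \cite{Cox73}). The last two columns define the constants of Theorem~\ref{main}.
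$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c||c|c|}
\hline
P&N&s&\eps_P&c_P\\
\hline\hline
\mbox{simplex in $\R^d$}&d+1&-1/d&1/(13d^3)&13d^3\\
\hline
\mbox{crosspolytope in $\R^d$}&2d&0&1/(151d^2)&151d^2\\
\hline
\mbox{icosahedron in $\R^3$}&12&1/\sqrt5&10^{-3}&10^{9}\\
\hline
\mbox{$600$-cell in $\R^4$}&120&\tau/2&10^{-6}&10^{36}\\
\hline
\end{array}
$$

\noindent{\bf Theorem A }{\it The largest common radius of $N$ non-overlapping spherical balls on $S^{d-1}$ is $\varphi_P$, and it is attained only if the centers are the vertices of a congruent copy of $P$.}
\medskip

For the simplex this goes back to H.W.E.~Jung \cite{Jun01}, and for the crosspolytope see R.A.~Rankin \cite{Ran55}. L.~Fejes T\'oth \cite{FTL49} settled the icosahedron, and K.~B\"or\"oczky \cite{Bor78} the $600$-cell. In the last case, linear programming proofs were found by N.N.~Andreev \cite{And99} for optimality, and by P.~Boyvalenkov, D.~Danev \cite{BD01} for uniqueness.

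Our subject is the following strengthening, due (with other constants) to K.~B\"or\"oczky, K.J.~B\"or\"oczky, A.~Glazyrin, \'A.~Kov\'acs \cite{BBGK}. Here $\delta$ stands for spherical distance.

\begin{theo}
\label{main}
Let $0\leq\eps<\eps_P$ and $k\geq N$. Suppose that $k$ spherical balls of radius at least $\varphi_P-\eps$, centered at $x_1,\ldots,x_k\in S^{d-1}$, do not overlap. Then $k=N$, and for some $\Phi\in O(d)$, every $x_i$ satisfies $\delta(x_i,\Phi v)\leq c_P\eps$ with a suitable vertex $v$ of $P$.
\end{theo}

Moving one vertex of $P$ by $\eps$ towards a neighbor shows that the order of the error is best possible. In the order of the table, the values of $c_P$ in \cite{BBGK} are $9d^{3.5}$, $96d^3$, $44^9\cdot25\cdot10^7$ and $90^{116}\cdot10^{16}$. In each case our $c_P$ is smaller and our $\eps_P$ is larger, although our estimates are deliberately crude.

The proof in \cite{BBGK} uses three different methods. For the icosahedron and the $600$-cell, it rests on Dirichlet--Voronoi and Delone cells, on the density estimates for orthoschemes from \cite{Bor78}, and on volume estimates for deformed orthoschemes. K.J.~B\"or\"oczky, A.~Glazyrin \cite{BG} later derived stability directly from the linear programming bound. They reach linear order for the kissing configurations in $\R^8$ and $\R^{24}$, but for the icosahedron and the $600$-cell their general theorem gives only the order $\sqrt\eps$, because the polynomials involved have double zeros. Another possible route combines Theorem~A with compactness and infinitesimal jamming (for this notion, see H.~Cohn, Y.~Jiao, A.~Kumar, S.~Torquato \cite{CJKT}). That route leaves the global part of the problem to Theorem~A, and yields no value for $\eps_P$.

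We start from the linear programming bound as \cite{BG} does, and observe that the double zeros do no harm. The error $\sqrt\eps$ is small enough to establish one combinatorial property of the graph of almost touching balls. The edges of this graph correspond to the {\it simple} zero $s$, so their lengths are correct up to $O(\eps)$. A lemma of linear algebra turns these two facts into Theorem~\ref{main}. Apart from basic facts about $P$, the only result we quote is the positive definiteness of the Gegenbauer polynomials. In particular, Theorem~A is not used, and follows by taking $\eps=0$.

As for notation, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a linear map. A clique in a graph is a set of pairwise adjacent points, and $\sum_{\{x,y\}}$ is a sum over unordered pairs of distinct points.

Section~\ref{secprep} contains the lemma of linear algebra and a remark on projections, and Section~\ref{seclp} gives the form of the linear programming bound that we need. Simplices and crosspolytopes are treated in Section~\ref{secsimple}, the icosahedron in Section~\ref{secico}, and the $600$-cell in Section~\ref{sec600}.

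\section{Two preparatory statements}
\label{secprep}

We call a graph on a finite subset of $S^{d-1}$ {\it extendable} if every clique of at most $d-1$ points has at least two common neighbors.

The smallest eigenvalue of the Gram matrix of the $d$ vertices of a facet of $P$ is
$$
\mu=\min\{1-s,\,1+(d-1)s\}>0.
$$
Two facets are adjacent if they share $d-1$ vertices. We fix a facet $F_0$, and an integer $\ell\geq1$ such that every vertex of $P$ lies in a facet that can be reached from $F_0$ by at most $\ell$ steps between adjacent facets. For the simplex and the crosspolytope we take $\ell=1$. For the icosahedron and the $600$-cell, which have $20$ and $600$ facets, we simply take $\ell=19$ and $\ell=599$.

The idea of passing from facet to facet is taken from \cite[Lemma~6.4]{BBGK}, where each step multiplies the error by a constant. We compare linear maps instead of vertices, so the errors only add up.

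\begin{lemma}
\label{glue}
Let $X\subset S^{d-1}$ consist of $N$ points at mutual Euclidean distance at least $\frac43\sin\varphi_P$. Suppose that an extendable graph on $X$ satisfies
$$
\sum_{{\rm edges}\ \{x,y\}}|\ip xy-s|\leq\beta,
\qquad\mbox{where}\qquad
\varrho:=\frac{(2\ell+1)\beta}{\mu}<\sin\varphi_P.
$$
Then there is a $\Phi\in O(d)$ such that every point of $X$ is at spherical distance at most $\frac\pi2\varrho$ from a vertex of $\Phi P$.
\end{lemma}

\begin{proof}
Put $\gamma=\beta/\mu$. By a {\it chart} of a facet $F$ we mean a linear map $L$ of $\R^d$ that takes the vertices of $F$ bijectively onto a clique. If $V$ is the matrix whose columns are these vertices, then the symmetric matrix $V^T(L^TL-I)V$ has zero diagonal, and its other entries are the numbers $\ip xy-s$ for the edges of the clique. Its absolute row sums, and hence its norm, are at most $\beta$. As $\|V^{-1}\|^2=1/\mu$, we get $\|L^TL-I\|\leq\gamma$. Write $L=\Phi_LS$ with $\Phi_L\in O(d)$ and $S$ positive semidefinite. Since $|\lambda-1|\leq|\lambda^2-1|$ for $\lambda\geq0$,
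\begin{equation}
\label{polar}
\|L-\Phi_L\|=\|S-I\|\leq\|S^2-I\|\leq\gamma.
\end{equation}

We claim that if $L$ is a chart of $F$, then any facet $F'$ adjacent to $F$ has a chart $L'$ with
\begin{equation}
\label{step}
\|\Phi_L-\Phi_{L'}\|\leq2\gamma.
\end{equation}
Let $H$ be the linear hull of the common vertices of $F$ and $F'$, and let $v\in F$ and $v'\in F'$ be the remaining vertices. The reflection $\sigma$ in $H$ takes $v$ to $v'$. By extendability, the images under $L$ of the common vertices have a common neighbor $x'\neq Lv$. We define $L'$ by $L'=L$ on $H$ and $L'v'=x'$.

Let $\Psi$ be the one of $\Phi_{L'}$ and $\Phi_{L'}\sigma$ that has the same determinant as $\Phi_L$. By (\ref{polar}), the rotation $R=\Phi_L^{-1}\Psi\in SO(d)$ moves each unit vector of $H$ by at most $2\gamma$. The normal form of a rotation provides a two-dimensional subspace in which every unit vector is moved by exactly $\|R-I\|$. This subspace meets the hyperplane $H$ non-trivially, and therefore $\|\Phi_L-\Psi\|=\|R-I\|\leq2\gamma$. If $\Psi$ were $\Phi_{L'}\sigma$, then (\ref{polar}) would give
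$$
\|Lv-x'\|=\|Lv-L'\sigma v\|\leq4\gamma\leq\tfrac43\varrho<\tfrac43\sin\varphi_P,
$$
which is impossible for distinct points of $X$. Thus $\Psi=\Phi_{L'}$, proving (\ref{step}).

Extendability provides a clique of $d$ points, and hence a chart $L_0$ of $F_0$. Let $\Phi=\Phi_{L_0}$. By (\ref{step}), each vertex $v$ of $P$ lies in a facet having a chart $L$ with $\|\Phi_L-\Phi\|\leq2\ell\gamma$, so the point $Lv\in X$ satisfies $\|Lv-\Phi v\|\leq\varrho$. Different vertices of $P$ are at distance at least $2\sin\varphi_P>2\varrho$, and so they yield different points of $X$. As $|X|=N$, all points of $X$ arise in this way. Finally, spherical distance is at most $\frac\pi2$ times Euclidean distance.
\end{proof}

To verify extendability, we project the neighbors of a point to a sphere of lower dimension, as in the derived codes of P.~Delsarte, J.M.~Goethals, J.J.~Seidel \cite{DGS77}. Once $x\in S^{d-1}$ is fixed, $y^*$ denotes the unit vector in the direction of the orthogonal projection of $y\neq\pm x$ to $x^\bot$.

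\begin{lemma}
\label{project}
Let $r^2\leq\frac23$ and $\theta\leq0.01$. If $x,y,z\in S^{d-1}$ are such that $\ip xy$ and $\ip xz$ are within $\theta$ of $r$, and $\ip yz$ is within $\theta$ of $t$, then
$$
\left|\ip{y^*}{z^*}-\frac{t-r^2}{1-r^2}\right|\leq15\theta.
$$
\end{lemma}

\begin{proof}
For $a=\ip xy$ and $b=\ip xz$, we have
$$
\ip yz=ab+\sqrt{(1-a^2)(1-b^2)}\,\ip{y^*}{z^*}.
$$
Each of $ab$, $a^2$, $b^2$ is within $2\theta$ of $r^2$, so the square root is within $2\theta$ of $1-r^2$. Hence $|t-r^2-(1-r^2)\ip{y^*}{z^*}|\leq5\theta$, and we divide by $1-r^2\geq\frac13$.
\end{proof}

\section{The linear programming bound}
\label{seclp}

From now on, $\eps$ and $X=\{x_1,\ldots,x_k\}$ are as in Theorem~\ref{main}. Distinct $x,y\in X$ have $\delta(x,y)\geq2\varphi_P-2\eps$, and $\eps<\varphi_P/3$. Consequently,
$$
\ip xy\leq s+2\eps
\qquad\mbox{and}\qquad
\|x-y\|\geq2\sin\tfrac23\varphi_P\geq\tfrac43\sin\varphi_P.
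$$
In particular, the distance condition of Lemma~\ref{glue} always holds.

Let $Q_0=1$, $Q_1=t$, $Q_2=\frac{dt^2-1}{d-1},\ldots$ be the Gegenbauer polynomials of $S^{d-1}$. They are orthogonal on $[-1,1]$ for the weight $(1-t^2)^{(d-3)/2}$, and normalized by $Q_i(1)=1$. Their positive definiteness (see I.J.~Schoenberg \cite{Sch42}, or \cite[Chapter~2]{ErZ01}) gives $\sum_{x,y\in X}Q_i(\ip xy)\geq0$ for all $i$. Therefore
\begin{equation}
\label{lp}
\sum_{x,y\in X}f(\ip xy)\geq k^2a_0
\qquad\mbox{if $f=\sum_ia_iQ_i$ with all $a_i\geq0$.}
\end{equation}
This is the inequality behind the linear programming bound of \cite{DGS77}. The following use of it appears in \cite[Section~5]{BBGK} for crosspolytopes, and in \cite{BG} in general.

\begin{lemma}
\label{slack}
Let $f=\sum_ia_iQ_i$ with all $a_i\geq0$ and $f(1)=Na_0$. If $f\leq\alpha$ on $[-1,s+2\eps]$, where $0\leq\alpha<a_0/N$, then $k=N$ and
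$$
\sum_{\{x,y\}\subset X}|f(\ip xy)|\leq N(N-1)\alpha.
$$
\end{lemma}

\begin{proof}
Removing the terms with $x=y$ from (\ref{lp}) leaves
$$
k(k-1)\alpha\geq2\sum_{\{x,y\}\subset X}f(\ip xy)\geq k(k-N)a_0.
$$
If $k\geq N+1$, then $\alpha\geq\frac{k-N}{k-1}a_0\geq a_0/N$, a contradiction. Thus $k=N$, and the sum in the middle is non-negative. It remains to add up the inequalities $|f(\ip xy)|\leq2\alpha-f(\ip xy)$.
\end{proof}

\section{The proof of Theorem~\ref{main} for simplices and crosspolytopes}
\label{secsimple}

Let $P$ be the simplex. Lemma~\ref{slack} applies to $f(t)=t+\frac1d$ and $\alpha=2\eps$. It gives $k=d+1$ and
$$
\sum_{\{x,y\}\subset X}|\ip xy-s|\leq2d(d+1)\eps.
$$
The complete graph on $X$ is extendable. As $\mu=1/d$, we may use Lemma~\ref{glue} with
$$
\varrho=6d^2(d+1)\eps\leq8d^3\eps<1/\sqrt2<\sin\varphi_P,
$$
and $\frac\pi2\varrho\leq13d^3\eps$, as required.

Let $P$ be the crosspolytope. Lemma~\ref{slack} applies to
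$$
f(t)=t(t+1)=\tfrac1dQ_0+Q_1+\tfrac{d-1}dQ_2
\qquad\mbox{and}\qquad\alpha=2\eps(1+2\eps).
$$
It gives $k=2d$ and $\sum_{\{x,y\}}|f(\ip xy)|\leq2d(2d-1)\alpha\leq8d^2\eps$. We join distinct $x,y\in X$ if $\ip xy\geq-\frac34$. A point $x$ has at most one non-neighbor, because two of them would lie within $\arccos\frac34$ of $-x$, and so have scalar product at least $\frac18>2\eps$. Hence a clique of $j\leq d-1$ points has at least $2d-2j\geq2$ common neighbors, and the graph is extendable. Since $|t|\leq4|f(t)|$ for $t\geq-\frac34$, we may take $\beta=32d^2\eps$ in Lemma~\ref{glue}. Now $\mu=1$, so $\varrho=96d^2\eps<1/\sqrt2=\sin\varphi_P$ and $\frac\pi2\varrho\leq151d^2\eps$.
\qed

\section{The case of the icosahedron}
\label{secico}

In this section, $d=3$ and $s=1/\sqrt5$. The next lemma will serve for the $600$-cell too.

\begin{lemma}
\label{twelve}
Let $Y\subset S^2$ be such that the scalar product of any two distinct points is within $0.01$ of $1/\sqrt5$, $-1/\sqrt5$ or $-1$, and join the two points in the first case. Then $|Y|\leq12$, and if $|Y|=12$, then the graph is extendable.
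\end{lemma}

\begin{proof}
Fix $x\in Y$, and let $Y_\pm$ be the set of $y\in Y$ with $\ip xy$ within $0.01$ of $\pm s$. Any further point of $Y\setminus\{x\}$ is within $9^\circ$ of $-x$, so there is at most one such point.

Let $y\neq z$ both lie in $Y_+$, or both in $Y_-$. For $t=s,-s,-1$, the quotient $(t-s^2)/(1-s^2)$ equals $0.309\ldots$, $-0.809\ldots$, $-1.5$, respectively. By Lemma~\ref{project}, we always have $\ip{y^*}{z^*}<\frac12$, and even $\ip{y^*}{z^*}<-\frac12$ unless $y$ and $z$ are joined. Thus, on the unit circle of $x^\bot$, the points $y^*$ and $z^*$ are more than $60^\circ$ apart, and more than $120^\circ$ apart unless $y$ and $z$ are joined. It follows that $|Y_\pm|\leq5$ and $|Y|\leq1+5+5+1=12$.

If $|Y|=12$, then the set $Y_+$ of neighbors of $x$ has five elements. Their projections cut the circle into five arcs, each longer than $60^\circ$ and hence each shorter than $120^\circ$. So every neighbor of $x$ is joined to two other neighbors of $x$. As $x$ was arbitrary, the graph is extendable.
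\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for the icosahedron]
Here the $Q_i$ are the Legendre polynomials, and we use the classical polynomial (see \cite{ErZ01})
\begin{align*}
f(t)&=(t+1)(t+s)^2(t-s)\\
&=\tfrac{2(1+s)}{15}\,(Q_0+3Q_1+3Q_3)+\left(\tfrac{46}{105}+\tfrac{2s}3\right)Q_2+\tfrac8{35}\,Q_4.
\end{align*}
We have $f(1)=\frac85(1+s)=12a_0$. Moreover, $f\leq0$ on $[-1,s]$, and $f\leq3\eps<a_0/12$ on $[s,s+2\eps]$. Lemma~\ref{slack} gives $k=12$ and $\sum_{\{x,y\}}|f(\ip xy)|\leq396\eps$. The rest of the theorem is trivial if $c_P\eps\geq\pi$, so we assume that $\eps<\pi\cdot10^{-9}$.

For a pair $\{x,y\}\subset X$, let $r$ be a zero of $f$ nearest to $t=\ip xy$, and let $m\in\{1,2\}$ be its multiplicity. Distinct zeros are more than $\frac12$ apart, so the other zeros are more than $\frac14$ away from $t$. Hence $|t-r|^m\leq4^3|f(t)|$, and
\begin{equation}
\label{icoclose}
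\sum_{\{x,y\}\subset X}|t-r|^m\leq3\cdot10^4\eps<10^{-4}.
\end{equation}
Thus Lemma~\ref{twelve} applies to $X$, and the pairs with $r=s$ form an extendable graph. These pairs have $m=1$, so (\ref{icoclose}) allows $\beta=3\cdot10^4\eps$ in Lemma~\ref{glue}. Since $\mu>\frac12$ and $\ell=19$, we get $\varrho\leq3\cdot10^6\eps<\sin\varphi_P$ and $\frac\pi2\varrho\leq c_P\eps$.
\end{proof}

\section{The case of the $600$-cell}
\label{sec600}

In this section, $d=4$ and $s=\tau/2$, where $\tau^2=\tau+1$. We work with the variable $u=2t=2\cos\omega$, in which the Gegenbauer polynomials of $S^3$ become
$$
\chi_n(u)=nQ_{n-1}(u/2)=\frac{\sin n\omega}{\sin\omega},\qquad n\geq1.
$$
Let
\begin{align*}
p(u)&=(u+2)\,u\,(u^2-1)(u^4-3u^2+1),& g(u)&=p(u)/(u-\tau),\\
q(u)&=1+(3-\tau)(2-u)+4\sqrt5\,(2-u)^2,& h(u)&=p(u)g(u)q(u).
\end{align*}
The zeros of $p$ are $-2$, $0$, $\pm\tau^{-1}$, $\pm1$, $\pm\tau$, and any two of them are more than $\frac13$ apart. We record the values
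\begin{equation}
\label{values}
g(2)=120(1+\tau),\qquad g(\tau)=10(2+3\tau),\qquad h(2)=120^2(1+\tau).
\end{equation}
The polynomial $h$ is modeled on the polynomial of degree $17$ of N.N.~Andreev \cite{And99} (see also \cite[Section~7]{CK07} and \cite{BDHSS}). We have only chosen the factor $q$ so that the expansion can be checked by hand.

\begin{lemma}
\label{expand}
Both $g$ and $h$ are linear combinations of $\chi_1,\chi_2,\ldots$ with non-negative coefficients. The coefficient of $\chi_1=1$ is $3+4\tau$ in $g$, and $120(1+\tau)$ in $h$.
\end{lemma}

\begin{proof}
The following table lists the coefficients of $\chi_n$, where $(a,b)$ stands for $a+b\tau$ and blank entries are zero. As $1<\tau<2$, the lemma can be read off from the columns of $g$ and $h$.
$$
\begin{array}{|r||c|c|c|c|c|}
\hline
n&g&pg&(2-u)pg&(2-u)^2pg&h\\
\hline\hline
1&(3,4)&(95,105)&(9,10)&(0,1)&(120,120)\\
2&(5,7)&(181,200)&(18,19)&(4,1)&(208,256)\\
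3&(6,8)&(249,276)&(23,27)&(1,4)&(319,331)\\
4&(6,7)&(294,325)&(27,31)&(5,4)&(356,416)\\
5&(5,5)&(312,343)&(26,31)&(3,5)&(387,423)\\
6&(3,3)&(304,330)&(22,26)&(3,4)&(364,400)\\
7&(2,1)&(274,291)&(15,17)&(1,2)&(314,326)\\
8&(1,0)&(229,235)&(7,6)&(0,-1)&(236,236)\\
9&&(177,173)&(-1,-4)&(-2,-3)&(162,138)\\
10&&(126,115)&(-7,-11)&(-3,-4)&(96,60)\\
11&&(82,68)&(-10,-14)&(-2,-4)&(42,18)\\
12&&(48,35)&(-11,-13)&(-3,-2)&(24,-12)\\
13&&(25,15)&(-9,-10)&(0,-1)&(0,0)\\
14&&(11,5)&(-7,-6)&(-1,1)&(8,-4)\\
15&&(4,1)&(-4,-3)&(1,1)&(-1,11)\\
16&&(1,0)&(-2,-1)&(1,1)&(0,12)\\
17&&&(-1,0)&(0,1)&(5,5)\\
18&&&&(1,0)&(-4,8)\\
\hline
\end{array}
$$
To verify the table, put $\chi_0=0$ and $\chi_{-n}=-\chi_n$. Substituting $u=e^{i\omega}+e^{-i\omega}$ shows that
$$
u\chi_n=\chi_{n-1}+\chi_{n+1}
\qquad\mbox{and}\qquad
p\chi_n=\sum_{j=-8}^8p_{|j|}\chi_{n+j},
$$
where $(p_0,\ldots,p_8)=(12,12,11,10,8,6,4,2,1)$. By the first rule, multiplying the column of $g$ by $u-\tau$ gives the coefficients $1,2,3,4,4,4,3,2,1$, which are those of $p=p\chi_1$. The second rule yields the column of $pg$. Each of the next two columns arises from the preceding column $(b_n)$ as $(2b_n-b_{n-1}-b_{n+1})$, with $b_0=0$. The last column combines the three before it according to the definition of $q$, using $(3-\tau)(a,b)=(3a-b,2b-a)$ and $\sqrt5\,(a,b)=(2b-a,2a+b)$.
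\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for the $600$-cell]
We proceed in two steps.
\medskip

\noindent{\bf Step 1 }{\it Locating the scalar products}

We have $h=(u-\tau)g^2q$, and $q\geq1$ on $[-2,2]$, so $h\leq0$ on $[-2,\tau]$. On $[\tau,2]$ we have $0<g\leq g(2)<315$ and $q\leq q(\tau)<3$. Hence $h\leq\alpha$ on $[-2,\tau+4\eps]$ for $\alpha=1.2\cdot10^6\eps<1+\tau$. By (\ref{values}) and Lemma~\ref{expand}, we may apply Lemma~\ref{slack} to $f(t)=h(2t)$. It gives $k=120$ and
$$
\sum_{\{x,y\}\subset X}|h(2\ip xy)|\leq2\cdot10^{10}\eps.
$$
As before, we may now assume that $\eps<\pi/c_P=\pi\cdot10^{-36}$.

For a pair $\{x,y\}\subset X$, let $r$ be a zero of $p$ nearest to $u=2\ip xy$, and let $m$ be its multiplicity in $pg$. Thus $m=1$ if $r=\tau$, and $m=2$ otherwise. The polynomial $pg$ is monic of degree $15$, and its other zeros are more than $\frac16$ away from $u$. Hence $|u-r|^m\leq6^{14}|h(u)|\leq10^{11}|h(u)|$, and
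\begin{equation}
\label{600close}
\sum_{\{x,y\}\subset X}|u-r|^m\leq2\cdot10^{21}\eps<10^{-14}.
\end{equation}
In particular, $|u-r|<10^{-7}$ for all pairs.

We join $x$ and $y$ if $r=\tau$. For this graph, (\ref{600close}) allows $\beta=10^{21}\eps$ in Lemma~\ref{glue}. Since $\mu>\frac16$ and $\ell=599$, we get $\varrho\leq10^{25}\eps<\sin\varphi_P$ and $\frac\pi2\varrho\leq c_P\eps$. So only extendability remains to be proved.
\medskip

\noindent{\bf Step 2 }{\it Proving that the graph is extendable}

Let $y$ and $z$ be distinct neighbors of a point $x\in X$. For $t=\frac\tau2,\frac12,\frac1{2\tau}$, the quotient $(t-s^2)/(1-s^2)$ equals $\frac1{\sqrt5},-\frac1{\sqrt5},-1$, respectively. For $t\leq0$ it is less than $-1.8$, and so it is not close to any scalar product of unit vectors. As $s^2<\frac23$, Lemma~\ref{project} with $\theta=10^{-7}$ shows that $\ip{y^*}{z^*}$ is within $0.01$ of $\frac1{\sqrt5}$, $-\frac1{\sqrt5}$ or $-1$, where the first case occurs exactly if $y$ and $z$ are joined. Thus $y\mapsto y^*$ identifies the graph induced on the neighbors of $x$ with a graph as in Lemma~\ref{twelve}. In particular, every point has at most $12$ neighbors.

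Let $M$ be the number of ordered pairs of joined points. The polynomial $g$ vanishes at every zero of $p$ except $\tau$. It is monic of degree $7$ with all zeros in $[-2,2]$, so $|g'|\leq7\cdot4^6$ on this interval. Therefore, replacing $g(u)$ by $g(r)$ for all ordered pairs of distinct points causes a total error of at most $120\cdot119\cdot7\cdot4^6\cdot10^{-7}<41$. Now (\ref{lp}) and Lemma~\ref{expand} yield
$$
120^2(3+4\tau)\leq\sum_{x,y\in X}g(2\ip xy)\leq120\,g(2)+Mg(\tau)+41.
$$
By (\ref{values}), this says that $(1440-M)\,g(\tau)\leq41$. Since $g(\tau)>68$, we have $M\geq1440=12\cdot120$, and so every point has exactly $12$ neighbors.

Lemma~\ref{twelve} now shows that any clique of one or two neighbors of $x$ has two common neighbors among the neighbors of $x$. Hence every clique of at most three points containing $x$ has at least two common neighbors in $X$. As $x$ was arbitrary, the graph is extendable, and Lemma~\ref{glue} completes the proof.
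\end{proof}

\begin{thebibliography}{99}

\bibitem{And99}
N.N. Andreev:
A spherical code.
Russian Math. Surveys, 54 (1999), 251--253.

\bibitem{Bor78}
K. B\"or\"oczky:
Packing of spheres in spaces of constant curvature.
Acta Math. Hung., 32 (1978), 243--261.

\bibitem{BBGK}
K. B\"or\"oczky, K.J. B\"or\"oczky, A. Glazyrin, \'A. Kov\'acs:
Stability of the simplex bound for packings by equal spherical caps determined by simplicial regular polytopes.
arXiv:1711.00211.

\bibitem{BG}
K.J. B\"or\"oczky, A. Glazyrin:
Stability of optimal spherical codes.
arXiv:1711.06012.

\bibitem{BD01}
P. Boyvalenkov, D. Danev:
Uniqueness of the 120-point spherical 11-design in four dimensions.
Arch. Math., 77 (2001), 360--368.

\bibitem{BDHSS}
P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova:
Universal bounds for spherical codes: the Levenshtein framework lifted.
arXiv:1906.03062.

\bibitem{CJKT}
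H. Cohn, Y. Jiao, A. Kumar, S. Torquato:
Rigidity of spherical codes.
Geom. Topol., 15 (2011), 2235--2273.

\bibitem{CK07}
H. Cohn, A. Kumar:
Universally optimal distribution of points on spheres.
J. Amer. Math. Soc., 20 (2007), 99--148.

\bibitem{Cox73}
H.S.M. Coxeter:
Regular Polytopes.
Dover, 1973.

\bibitem{DGS77}
P. Delsarte, J.M. Goethals, J.J. Seidel:
Spherical codes and designs.
Geom. Dedicata, 6 (1977), 363--388.

\bibitem{ErZ01}
T. Ericson, V. Zinoviev:
Codes on Euclidean spheres.
North-Holland, 2001.

\bibitem{FTL49}
L. Fejes T\'oth:
On the densest packing of spherical caps.
Amer. Math. Monthly, 56 (1949), 330--331.

\bibitem{Jun01}
H.W.E. Jung:
\"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst.
J. Reine Angew. Math., 123 (1901), 241--257.

\bibitem{Ran55}
R.A. Rankin:
The closest packing of spherical caps in $n$ dimensions.
Proc. Glasgow Math. Assoc., 2 (1955), 139--144.

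\bibitem{Sch42}
I.J. Schoenberg:
Positive definite functions on spheres.
Duke Math. J., 9 (1942), 96--108.

\end{thebibliography}
\end{document}
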